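\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\t{{\bf t}}
\def\y{{\bf y}}
\def\Av{{\rm Av}}

\begin{document}

\title{Isolated Points among the Infinite Words Avoiding a Pattern}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The infinite words avoiding $n$th powers over a given alphabet are known
to form a set that is empty or perfect. In 1993 Currie conjectured that
the same is true for every pattern. We show that the conjecture is false
over every alphabet with at least two letters. More precisely, we give
one explicit pattern for which exponentially many finite words have
exactly one infinite extension avoiding it. We also show that the set of
extensions can be countably infinite, with arbitrarily large finite
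Cantor--Bendixson rank.
\end{abstract}

\section{Introduction}

This paper is about the ways in which a finite word can be continued
forever while avoiding a pattern.

Put $\Sigma_k=\{0,1,\ldots,k-1\}$. A {\sl factor} of a word is a block of
consecutive letters. A word has {\sl period} $P$ if any two of its
letters at distance $P$ are equal. A word of period $P$ is an
{\sl overlap} if its length exceeds $2P$. We say that a word is
{\sl ${7\over3}$-power-free} if none of its factors has a period $P$ and
length at least $7P/3$.

A {\sl pattern} is a word over an alphabet of {\sl variables}, which we
write as capital letters. An {\sl instance} of a pattern $p$ is a word
$h(p)$, where the morphism $h$ sends each variable to a nonempty word.
Thus {\tt bonbon} is an instance of $XX$, and {\tt entente} is an
instance of $XYXYX$. A word {\sl avoids} $p$ if it has no instance of $p$
as a factor \cite{BEM}.

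Let $\Av_k(p)$ be the set of one-sided infinite words over $\Sigma_k$
that avoid $p$. It is closed in the product topology. An
{\sl infinite extension} of a finite word $u$ is a member of $\Av_k(p)$
having $u$ as a prefix. The set $\Av_k(p)$ is {\sl perfect} if it has no
isolated point, that is, if no finite word has exactly one infinite
extension. In that case every word has either no infinite extension or
uncountably many.

Fife \cite{Fife} described all infinite overlap-free binary words, and
they form a perfect set. Shelton and Soni \cite{Shelton} proved that
$\Av_3(XX)$ is perfect. Currie \cite{Currie95} and Currie and Shelton
\cite{CS} went on to show that $\Av_k(X^n)$ is always empty or perfect.
Currie \cite{Currie93} made the general conjecture: if a pattern $p$ is
avoidable over $\Sigma_k$, then $\Av_k(p)$ is perfect. To our knowledge
it has remained open. There are patterns that determine the recurrent
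factors of the words avoiding them, up to finitely many choices; see
Ochem and Rosenfeld \cite{OR}. But this does not give an isolated point,
since uncountably many words share the same recurrent factors.

We disprove the conjecture with the patterns
$$ p_m \;=\; XYXYX\;ABA\;C\;ABAABAB\;D\;B, $$
where $X$ abbreviates a product $X_1X_2\cdots X_{2m}$ of distinct
variables. The pattern $p_{38}$ is a counterexample for every $k\ge2$ at
once. The variables $C$ and $D$ occur once each and serve as gaps, as in
Cassaigne's formulas \cite{Cassaigne}.

The main tool is due to Karhum\"aki and Shallit \cite{KS}. They found
that the Restivo--Salemi factorization of overlap-free binary words
\cite{RS} persists up to the exponent $7\over3$, and they iterated it to
show that there are only polynomially many ${7\over3}$-power-free binary
words. We iterate the same factorization, and use the pattern to
eliminate all choices but one at every level. The margin between $2$ and
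$7\over3$ is essential here, since $p_m$ cannot detect a repetition that
barely exceeds a square.

\section{Preliminary lemmas}

Let $\mu$ be the morphism $0\to01$, $1\to10$, and let
$\t=01101001\cdots$ be its fixed point, the Thue--Morse word. We number
positions from $0$ and write $\overline a=1-a$ for $a\in\Sigma_2$. Let
$L$ be the set of factors of $\t$. Each of them occurs in $\t$ infinitely
often, and none is an overlap \cite{Thue}. Since $\t=\mu(\t)$, the
factors $00$ and $11$ start only at odd positions.

The facts in this section are standard, or follow from known descriptions
of the squares and special factors of $\t$ \cite{Brlek,Pansiot}. We
include the short proofs.

\begin{lemma}\label{small}
\begin{itemize}
\item[(i)] Every word of length $9$ in $L$ contains $010$ or $101$.
\item[(ii)] Every word of length at least $63$ in $L$ contains both
$0100101$ and $1011010$.
\item[(iii)] There are at most $4\cdot2^j$ words of length $2^j$ in $L$.
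\end{itemize}
\end{lemma}

\begin{proof}
If a word of $L$ contains neither $010$ nor $101$, then its letters at
distance $2$ differ, because $000,111\notin L$. So it has period $4$, and
its length is at most $8$. This gives (i).

A word as in (ii) contains $\mu^5(0)$ or its complement $\mu^5(1)$. The
two required words are complements of each other, and they start at
positions $15$ and $11$ of $\mu^5(0)$.

Finally, a word as in (iii) lies in one of the four words $\mu^j(cd)$ and
starts in its first half.
\end{proof}

\begin{lemma}\label{aba}
There are no nonempty words $a,b$ such that $aba$ is a prefix of $\t$ and
$abaabab\in L$.
\end{lemma}

\begin{proof}
We claim that if $v$ is a nonempty prefix of $\t$ and $vv\in L$, then
$|v|$ is a power of $2$. This is clear for $|v|\le2$. A longer $v$ begins
with $011$, so both copies of $v$ in an occurrence of $vv$ start at even
positions. Hence $v=\mu(v')$, where $v'$ is a prefix of $\t$ and
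$v'v'\in L$. The claim follows by induction.

Now $abaabab$ contains $(aba)^2$ and $(ab)^2$. So $|ab|$ and $|aba|$
would both be powers of $2$, whereas $|ab|<|aba|<2|ab|$.
\end{proof}

\begin{lemma}\label{gap}
Let $v\in L$ have length $1024$, and let $a$ be a letter with
$va\notin L$. Then the suffix of $va$ of length $770$ is not in $L$.
\end{lemma}

\begin{proof}
Call $z$ {\sl bispecial} if $0z,1z,z0,z1\in L$. Suppose $z$ is bispecial
and $|z|\ge4$. Either $z$ contains $00$ or $11$, or it is $0101$ or
$1010$. These last two words start only at even positions, since
otherwise they would extend on the left to an overlap. So all occurrences
of $z$ start at positions of the same parity. As the letters on both
sides of $z$ can vary, $z$ starts and ends at boundaries of the blocks
$\mu(0),\mu(1)$. Thus $z=\mu(z')$ with $z'$ bispecial. It follows that
every bispecial word has length $2^ji$ with $0\le i\le3$. In particular,
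one of length less than $1024$ has length at most $768$.

If $a\notin\Sigma_2$ the lemma is trivial. Otherwise the shortest suffix
of $va$ outside $L$ has the form $cza$, with $cz,za\in L$. Then
$cz\overline a$ and $\overline cza$ are in $L$, so $z$ is bispecial.
Since $|z|<1024$, we get $|cza|\le770$.
\end{proof}

We also need the following result.

\begin{theorem}[{\cite[Theorem 6]{KS}}]\label{ks}
Every finite ${7\over3}$-power-free binary word equals $u\mu(x)v$ for
some $u,v\in\{\epsilon,0,1,00,11\}$ and some ${7\over3}$-power-free
word $x$.
\end{theorem}

Apply this to the prefixes of an infinite ${7\over3}$-power-free binary
word $\y$. Some $u$ occurs for infinitely many of them, and so
\begin{equation}\label{fact}
\y=u\,\mu(\y'),\qquad u\in\{\epsilon,0,1,00,11\},
\end{equation}
where $\y'$ is again infinite and ${7\over3}$-power-free. By iteration,
$\y$ has a suffix in $\mu^j(\Sigma_2^\omega)$ for every $j$. Hence every
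word of $L$ occurs in $\y$ infinitely often.

\section{A structure theorem for words avoiding $p_m$}

From now on $m\ge7$. We call an instance of $XYXYX$ a {\sl long overlap}.
It has a period $P=|h(XY)|>2m$ and length at least $2P+2m$. Conversely,
any word of period $P>2m$ and length exactly $2P+2m$ is a long overlap.

The next theorem says that after a long overlap, a word that looks
locally like $\t$ has to be $\t$.

\begin{theorem}\label{rigid}
Let $M\ge12m+54$. Let $\y$ be an infinite word that begins with $01$ and
all of whose factors of length $M+1$ are in $L$. If $R$ is a long overlap
and $R\y$ avoids $p_m$, then $\y=\t$.
\end{theorem}

\begin{proof}
We first show that $\y$ is ${7\over3}$-power-free. Suppose that a factor
$x$ has period $P$ and length at least $7P/3$. Since $L$ contains no
overlap, we have $2P+1>M+1$. Hence $P>6m+27$ and $|x|>2P+2m+9$.

Consider the nine letters that follow the first $2P+2m$ letters of $x$.
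By Lemma~\ref{small}~(i) they contain a factor $a\overline aa$. The
$2P+2m$ letters just before this factor lie in $x$, so they form a long
overlap. Send $A$ to $a$ and $B$ to $\overline a$. By
Lemma~\ref{small}~(ii), the images of $ABAABAB$ and $B$ occur in $\y$
infinitely often. So we can choose nonempty images for $C$ and $D$ that
complete an instance of $p_m$, a contradiction.

Thus (\ref{fact}) applies, and every word of $L$ occurs in $\y$
infinitely often. It follows that
\begin{equation}\label{pin}
\text{$\y$ does not begin with $\mu^j(010)$ for any $j\ge0$.}
\end{equation}
Indeed, otherwise we could send $XYXYX$ to $R$, the variable $A$ to
$\mu^j(0)$, and $B$ to $\mu^j(1)$. The image $\mu^j(0100101)$ of
$ABAABAB$ is in $L$, so we could again complete an instance of $p_m$.

Now suppose that $\y\ne\t$. There is then a largest $n$ for which we can
write $\y=\mu^n({\bf z})$. The word $\bf z$ begins with $0$. It is
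${7\over3}$-power-free, because $\mu$ doubles both periods and lengths.
In the factorization (\ref{fact}) of $\bf z$ we have $u\ne\epsilon$, by
the choice of $n$. Hence $\bf z$ begins with $010$ or $00$. In the first
case $\y$ begins with $\mu^n(010)$. In the second case $n\ge1$, since
$\y$ begins with $01$, and so $\y$ begins with $\mu^{n-1}(0101)$. Both
cases contradict (\ref{pin}).
\end{proof}

\section{A prefix that forbids a list of words}

It remains to enforce the local hypothesis of Theorem~\ref{rigid}. We use
the last variable of $p_m$. Once a prefix has exhibited an instance of
$XYXYX\,ABA\,C\,ABAABAB$, the image of $B$ is forbidden in what follows.
The difficulty is to forbid the words we want and nothing else.

A {\sl marker} is a word of length $m$ that begins with $011110$, ends
with $0$, and has just one occurrence of $1111$. For a marker $e$, put
$$ \rho(e)=0^me\;1\;0^me\;1\;0^me. $$
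This is a long overlap of period $2m+1$ and length $6m+2$.

Let $f_1,\ldots,f_J$ be nonempty words. Choose pairwise distinct markers
$s_0,e_0$ and $s_i,e_i,g_i,s'_i$ for $1\le i\le J$. Define
\begin{align*}
G_i&=s_i\;\rho(e_i)\;g_if_ig_i\;s'_i\;g_if_ig_ig_if_ig_if_i,\\
u&=G_1G_2\cdots G_J\;s_0\,\rho(e_0).
\end{align*}

\begin{lemma}\label{ban}
If $u\y$ avoids $p_m$, then no $f_i$ occurs in $\y$.
\end{lemma}

\begin{proof}
Send $X,Y,A,B,C$ to $0^me_i,\,1,\,g_i,\,f_i,\,s'_i$ respectively. If
$f_i$ occurred in $\y$, we could send $D$ to the nonempty word between
$G_i$ and that occurrence.
\end{proof}

We next show that there are no unintended instances. Call a finite word
$z$ {\sl safe} if it does not contain $1111$, and $xzx'$ contains no long
overlap whenever $x$ is a proper suffix and $x'$ a proper prefix of one
of the chosen markers.

\begin{lemma}\label{main}
Suppose that $w,f_1,\ldots,f_J$ are safe and that no $f_i$ is a prefix of
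$g_i$. Let $\y$ be an infinite word that does not contain $1111$ and does
not begin with $1$. Suppose that $h(p_m)$ occurs in $wu\y$, and let $R$
be its initial part $h(XYXYX)$. Then one of the following holds:
\begin{itemize}
\item[(a)] for some $i$, the word $f_i$ occurs entirely to the right of
$G_i$;
\item[(b)] $R$ ends exactly where $\y$ begins;
\item[(c)] all but fewer than $m$ letters of $R$ lie in $\y$.
\end{itemize}
\end{lemma}

\begin{proof}
The word $wu\y$ consists of the markers displayed above, separated by the
words $w$, $\epsilon$, $0^m$, $10^m$, $f_i$ and $\y$. None of these
contains $1111$, and markers begin and end with $0$. So every occurrence
of $01111$ is the start of a displayed marker. In particular, two such
occurrences are at distance at least $m$, and the chosen markers occur
only where displayed.

Let $P=|h(XY)|$. Since $|R|\ge2P+2m$, every marker contained in $R$ has
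another occurrence in $R$ at distance $P$, which we call a
{\sl translate}. Therefore $R$ contains no $s_i$ or $s'_i$. There are
three cases.

\medskip\noindent
Case 1: $R$ contains no marker. Then $R$ lies within one of the
separating words, extended by fewer than $m$ letters on each side. The
words $w$ and $f_i$ are safe, and $\epsilon$, $0^m$, $10^m$ are too
short. So the separating word is $\y$, and (c) holds.

\medskip\noindent
Case 2: $R$ contains some $g_i$ but no $e_j$. Write $g=g_i$ and $f=f_i$.
Then $R$ lies within $gfg$ or within $gfggfgf$, extended by fewer than
$m$ letters on each side. In the latter word the distances between
consecutive copies of $g$ are $m+|f|$, $m$, $m+|f|$. So neither word has
three equally spaced copies of $g$.

Consider the leftmost copy of $g$ contained in $R$. Its translate lies to
its right. If this copy is immediately preceded by a marker, then $R$
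starts fewer than $m$ letters before it. So $R$ contains copies of $g$ at
distances $P$ and $2P$ from it, which is impossible.

The only other possibility is that the leftmost copy is the second $g$ of
$gfggfgf$. Since $P>m$, its translate is the fourth $g$, and $P=2m+|f|$.
Then $R$ contains the third $g$. The only copy of $g$ in $gfggfgf$ at
distance $P$ from the third is the first, which is not contained in $R$.
So Case 2 does not arise.

\medskip\noindent
Case 3: $R$ contains some $e_i$. Then $P$ is $2m+1$ or $4m+2$. In the
second event $R$ would contain the middle $e_i$ of $\rho(e_i)$, which has
no translate. So $P=2m+1$, and $R$ shares more than $P$ letters with
$\rho(e_i)$. The letters just before and after $\rho(e_i)$ are not $1$,
so they both break this period. Hence $R$ lies within $\rho(e_i)$, and by
length it equals $\rho(e_i)$. If $i=0$, then (b) holds.

Suppose that $i\ge1$, and write $g=g_i$, $f=f_i$, $a=h(A)$, $v=h(AB)$.
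The word $va$ starts at the first $g$ of $G_i$. Both $v$ and $a$
therefore begin with $0$, and since $g$ begins with $01111$, so does $v$.
Further to the right we find
$$h(ABAABAB)=va\,v\,v.$$
The factor $vv$ shows that $|v|\ge m$. So $v$ begins with $g$, and the
three displayed copies of $v$ start at three copies of $g$. The distances
between them are $|va|$ and $|v|$, the first being the larger.

As $va$ occurs twice, it does not contain $s'_i$. Hence these three
copies of $g$ all belong to the part $gfggfgf$ of $G_i$. Comparing
distances leaves two choices. If they are the first, second and third
copies, then $v=g$ and $a=f$. This is impossible, because $a$ is a prefix
of $v$. So they are the first, third and fourth copies. Then $v=gf$,
$a=g$ and $h(B)=f$, and $h(ABAABAB)$ ends where $G_i$ ends. The last
variable of $p_m$ now gives (a).
\end{proof}

\section{Words with exactly one infinite extension}

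We can now disprove the conjecture. The pattern $p_{38}$ has $81$
variables. It is avoidable over two letters, since $\t$ has no overlap.

\begin{theorem}\label{iso}
Let $k\ge2$. There is a finite word $U$ over $\Sigma_k$ with the
following property. If $w$ is a binary word, possibly empty, that
contains neither $1111$ nor a square $xx$ with $|x|>76$, then $wU$ has
exactly one infinite extension in $\Av_k(p_{38})$. In particular,
$\Av_k(p_{38})$ is nonempty and not perfect.
\end{theorem}

\begin{proof}
Take $m=38$ and $M=1024$, so that $M\ge12m+54$. Let $f_1,\ldots,f_J$ list
without repetition the words $va\notin L$ with $v\in L$, $|v|=1024$ and
$a\in\Sigma_k$. We use markers of the form
$$ 01111\;0a\;0b_1\;0b_2\cdots0b_{15}\;0,\qquad
a\in\Sigma_k,\quad b_j\in\Sigma_2 .$$
There are $2^{15}k$ of them. By Lemma~\ref{small}~(iii) we need at most
$4\cdot4096\,k+2$, so there are enough. Form $u$ as in the previous
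section, and let $U$ be $u$ followed by the first $1024$ letters of $\t$.

\medskip
We first prove uniqueness. Suppose that $wu\y$ is an infinite extension
of $wU$. If $\y$ had a factor of length $1025$ outside $L$, then the
leftmost one would be some $f_i$, contrary to Lemma~\ref{ban}. Since $u$
ends with a long overlap, Theorem~\ref{rigid} gives $\y=\t$.

\medskip
It remains to prove that $wu\t$ avoids $p_{38}$. A long overlap of period
$P$ that extends fewer than $m$ letters beyond each end of a word has at
least $2P+2$ letters inside that word. Inside $w$ this would give a
square of period greater than $76$. Inside $f_i=va$ it would give an
overlap in $v$. Also $f_i$ does not contain $1111$, as $111\notin L$. So
these words are safe. Each $f_i$ is longer than a marker, and so
Lemma~\ref{main} applies with $\y=\t$.

Alternative (c) would give an overlap in $\t$, and (b) contradicts
Lemma~\ref{aba}. Suppose that (a) holds, so that $f_i=va$ occurs to the
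right of $G_i$. The word $v$ contains no marker, and it has length
$1024$. So it lies within $\t$, or within a copy of some $f_j$ with
$j>i$, extended by fewer than $38$ letters on each side. By
Lemma~\ref{gap}, the last $770$ letters of $f_i$ form a word outside $L$,
and the same holds for $f_j$. Note that $1025-770>38$.

In the case of $\t$, the last $770$ letters of $f_i$ lie inside $\t$,
which is impossible. In the case of $f_j$, compare the starting
positions. If $f_i$ starts before $f_j$, then its last $770$ letters lie
inside the first $1024$ letters of $f_j$, and so form a word of $L$. If
$f_i$ starts after $f_j$, then it starts at most $38$ letters later, so
$v$ contains the last $770$ letters of $f_j$. If they start together,
then $f_i=f_j$. Each of these is a contradiction.
\end{proof}

Karhum\"aki and Shallit \cite[Lemma 8 and the proof of Theorem 11]{KS}
constructed $\Omega(2^{n/63})$ binary words of length $n$ that contain no
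power of exponent greater than $7\over3$ and no square $xx$ with
$|x|>13$. Any of them can serve as $w$ in Theorem~\ref{iso}. So the
isolated points are far from rare.

\begin{corollary}
For each $k\ge2$ and all large $n$, there are $\Omega(2^{n/63})$ words of
length $n$ over $\Sigma_k$ that have exactly one infinite extension in
$\Av_k(p_{38})$.
\end{corollary}

\section{Words with countably many infinite extensions}

The {\sl derived set} of a closed set is what remains when its isolated
points are removed. One might hope to rescue the conjecture by passing to
the derived set some fixed number of times. This also fails.

\begin{theorem}
For every $n\ge1$ there are a pattern $p_m$ and a finite word, over an
alphabet of $k=3n+1$ letters, whose set $E$ of infinite extensions is
countable and has a nonempty $(n-1)$st derived set. Consequently the
$(n-1)$st derived set of $\Av_k(p_m)$ is not perfect. For $n\ge2$ the set
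$E$ is countably infinite.
\end{theorem}

\begin{proof}
Let $\Gamma$ consist of letters $0_j,1_j$ for $1\le j\le n$ and $c_j$ for
$2\le j\le n$. Our alphabet is $\{0,1\}\cup\Gamma$. Write $\t_j$ for the
copy of $\t$ over $\{0_j,1_j\}$. Let $m$ be even, and put $M=12m+54$ and
$r=6m+2$. Consider the following rules for words over $\Gamma$.
\begin{enumerate}
\item The letters $0_j$ and $1_j$ may be followed only by $0_j$, $1_j$
or (if $j<n$) $c_{j+1}$. The letter $c_j$ may be followed only by $c_j$
or $0_j$, and $c_j0_j$ may be followed only by $1_j$.
\item There is no factor $a\,c_j^i\,0_j$ with $a$ a letter other than
$c_j$ and $1\le i<r$.
\item Every factor over $\{0_j,1_j\}$ of length at most $M+1$ occurs
in $\t_j$.
\end{enumerate}
Let $F$ be the set of words over $\Gamma$ that break a rule while none of
their proper factors does. They all have length at least $2$. Let the
list $f_1,\ldots,f_J$ consist of the words of $F$, followed by the words
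$a0$ and $a1$ for $a\in\Gamma$.

For fixed $n$, Lemma~\ref{small}~(iii) shows that $J$ is bounded by a
polynomial in $m$. There are at least $2^{(m-6)/2}$ markers over
$\{0,1\}$. So for large $m$ we can form $u$ using such markers. Let $E$
be the set of infinite extensions of $u\,0_11_1$.

\medskip
Suppose that $u\y\in E$. By Lemma~\ref{ban}, $\y$ is a word over $\Gamma$
that obeys the rules. The subscripts of its letters never decrease, and
it does not end in $c_j^\omega$, which contains every pattern. So for
some $j$ it ends in an infinite word over $\{0_j,1_j\}$ that begins with
$0_j1_j$ and is preceded by $\rho(e_0)$ or $c_j^r$. Both of these are
long overlaps. By Theorem~\ref{rigid}, after renaming letters, that
infinite word is $\t_j$. Hence $E$ is countable.

\medskip
Conversely, we claim that $u\y\in E$ whenever
\begin{equation}\label{chain}
\y=x_1\,c_2^r\,x_2\,c_3^r\cdots x_{j-1}\,c_j^r\,\t_j,
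\end{equation}
where $1\le j\le n$ and each $x_i$ is a prefix of $\t_i$ of length at
least $2$. (For $j=1$ this means $\y=\t_1$.) Such a word obeys the rules.
We call the displayed factors its {\sl segments}.

We repeatedly use the fact that every factor of length $2$ of a long
overlap occurs in it at least twice. It shows that a long overlap in
$xfx'$, with $f\in F$ and $x,x'$ binary words of length less than $m$,
must lie inside $f$. But $f$ contains no long overlap: it has length at
most $3$, or it is a word $a\,c_i^{\ell}\,0_i$ with $\ell<r$, or deleting
its last letter leaves a factor of some $\t_i$. So the words of $F$ are
safe. The words $a0$, $a1$ and $\epsilon$ are safe because they are
short. No $f_i$ is a prefix of a marker, so Lemma~\ref{main} applies with
$w=\epsilon$.

Alternative (a) is impossible. If $f_i\in F$, then the maximal factors
over $\Gamma$ to the right of $G_i$ are other words of $F$, single
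letters, and $\y$. None of these contains $f_i$. If $f_i$ is $a0$ or
$a1$, then to the right of $G_i$ a letter of $\Gamma$ is followed by $0$
or $1$ only within the later words of the list, and these differ
from $f_i$.

In alternative (c), the fact above shows that $R$ lies within one segment
of $\y$, and so it is a whole segment $c_i^r$. Thus in both (b) and (c),
$h(ABA)$ starts where a segment over some $\{0_i,1_i\}$ starts. Since
$h(ABA)$ occurs again later, it does not cross the end of that segment.
So $h(A)$ and $h(B)$ are words over $\{0_i,1_i\}$, and $h(ABAABAB)$ lies
in the same segment. This contradicts Lemma~\ref{aba}, and the claim
follows.

\medskip
For $j<n$, a word (\ref{chain}) ending in $\t_j$ is a limit of such words
ending in $\t_{j+1}$: let $x_j$ grow. Hence $u\t_1$ lies in the $(n-1)$st
derived set of $E$. That set is compact, countable and nonempty, so it
has an isolated point. As $E$ is both open and closed in $\Av_k(p_m)$,
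the same point is isolated in the $(n-1)$st derived set of $\Av_k(p_m)$.
\end{proof}

We have made no attempt to minimize the size of $p_{38}$. Our proofs rely
on the gap variables $C$ and $D$, and we do not know whether Currie's
conjecture holds for patterns in which every variable occurs at least
twice.

\end{document}
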